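\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Noether number and the largest element order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Noether number of a finite group $G$ is shown to exceed its largest element order by $O(|G|^{1-\delta})$, for an absolute $\delta>0$. Hence for every $\kappa\ge1$, with finitely many exceptions, the Noether number is at least $|G|/\kappa$ exactly when $G$ has a cyclic subgroup of index at most $\kappa$. If the least index $k$ of a cyclic subgroup is fixed, then the excess is at most $7k$ for all but finitely many groups, which is optimal up to the constant.
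\end{abstract}

\section{Introduction}
\subsection{The main results}

Consider a finite group $G$ and a field $\F$ in which $|G|$ is invertible. For a finite dimensional $G$-module $V$, let $\beta(G,V)$ be the least $d$ such that the invariants of degree at most $d$ generate $\F[V]^G$. The \emph{Noether number} is $\beta(G):=\sup_V\beta(G,V)$. Write $m(G)$ for the largest order of an element of $G$, and $k(G):=|G|/m(G)$ for the least index of a cyclic subgroup. Then
\[ m(G)\le\beta(G)\le |G|. \]
The first inequality is due to Schmid \cite{schmid}, the second to Noether \cite{noether}, Fleischmann \cite{fleischmann} and Fogarty \cite{fogarty}. Non-cyclic groups satisfy $\beta(G)\le\frac34|G|$ by Domokos and Heged\H us \cite{DH} and Sezer \cite{sezer}. Cziszter and Domokos \cite{CzD1} proved that, with four exceptions, $\beta(G)\ge\frac12|G|$ is equivalent to $k(G)\le2$. They showed in \cite{CzD2} that $\beta(G)-m(G)\in\{1,2\}$ when $k(G)=2$.

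For smaller ratios the best general result is that of Heged\H us, Mar\'oti and Pyber \cite{HMP}. If $\beta(G)=|G|/\kappa$, they find a characteristic cyclic subgroup of index at most $\kappa^{10}$ for solvable $G$, and at most $\kappa^{100+10\log_2\log_2\kappa}$ otherwise. Sharper bounds are known for nilpotent groups \cite{Czp,HZ}. For abelian groups Bhowmik and Schlage-Puchta \cite{BS} proved $\beta(G)\le m(G)+k(G)-1$ if $m(G)\ge k(G)$, and $\beta(G)\le2\sqrt{|G|}-1$ otherwise. Our main result extends the classification of \cite{CzD1} to every ratio, with no loss in the index.

\begin{theorem}\label{thm:main}
There are absolute constants $c,\delta>0$ such that every finite group $G$ of order invertible in $\F$ satisfies
\[ m(G)\le\beta(G)\le m(G)+c\,|G|^{1-\delta}. \]
In particular, for each real $\kappa\ge1$ and all but finitely many $G$, we have $\beta(G)\ge|G|/\kappa$ if and only if $G$ has a cyclic subgroup of index at most $\kappa$.
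\end{theorem}

For the groups occurring in this classification we find the true order of magnitude of the error term.

\begin{theorem}\label{thm:linear}
For each $k$ there is an $m_0(k)$, independent of $\F$, such that
\[ \beta(G)\le m(G)+7k\qquad\text{whenever } k(G)=k \text{ and } m(G)\ge m_0(k). \]
\end{theorem}

The constant $7$ cannot be lowered below $3/2$, so the abelian bound does not extend to all groups (Proposition~\ref{prop:example}). The second statement of the next corollary is Conjecture 7.3 of \cite{CzD3}.

\begin{corollary}\label{cor:limit}
The limit points of the set of ratios $\beta(G)/|G|$ are $0$ and the numbers $1/k$, where $k\ge2$ is an integer invertible in $\F$. Over the non-cyclic groups whose order has smallest prime divisor $q$ we have $\limsup\beta(G)/|G|=1/q$.
\end{corollary}

Along the way we prove Pawale's conjecture $\beta(Z_p\rtimes Z_q)=p+q-1$ for $p$ larger than a fixed power of $q$ (Theorem~\ref{thm:pawale}). It was known for $q=2,3$; see \cite{schmid,sezer,Cz3}. We also obtain the polynomial bound on the index of a characteristic cyclic subgroup that was asked for in \cite{HMP} (Theorem~\ref{thm:structure}).

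Section~\ref{sec:conc} treats groups with a large cyclic normal subgroup. It shows that in a long monomial outside the Hilbert ideal almost all variables have the same weight. Section~\ref{sec:linear} deals with such monomials and proves Theorem~\ref{thm:linear}. Three families of groups are studied in Section~\ref{sec:particular}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:class}. Only this last section depends, through \cite{HMP}, on the classification of finite simple groups.

We do not determine the best constant in Theorem~\ref{thm:linear}, nor the best exponent in Theorem~\ref{thm:main}. The groups $Z_p\times Z_p$ force $\delta\le1/2$, and it remains open whether $\beta(G)\le m(G)+O(\sqrt{|G|})$.

\subsection{The Hilbert ideal}

By \cite{knop} we may take $\F$ algebraically closed. Set $m:=m(G)$ and $L:=\F[V]$. The action on $L$ is written on the right, and $\tau^G(u):=\sum_{g\in G}u^g$. A product of subspaces means the span of the products of their elements. The \emph{Hilbert ideal} is $\Hi:=L^G_+L$. Applying $\tau^G$, one sees that $L_D\subseteq\Hi$ implies $\beta(G,V)\le D$.

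Suppose that $a_1,\dots,a_r\in L$ and $g_1,\dots,g_r\in G$ are such that each $g\in G$ satisfies $a_i^{g_ig}=a_i$ for some $i$. Then
\begin{equation}\label{eq:benson}
0=\sum_{g\in G}\prod_{i=1}^r(a_i-a_i^{g_ig})=\sum_{U\subseteq\{1,\dots,r\}}(-1)^{|U|}\,\tau^G\Big(\prod_{i\in U}a_i^{g_i}\Big)\prod_{i\notin U}a_i .
\end{equation}
The term $U=\emptyset$ is $|G|a_1\cdots a_r$. This is the identity of Fogarty and Benson, in the form used in \cite{knop,CzD1}. Letting $g_i^{-1}H$ run over the cosets of a subgroup $H$, we get the following.

\begin{lemma}\label{lem:benson}
(i) A product of $[G:H]$ elements of $L_+^H$ lies in $\Hi$.

(ii) For $G$-stable subspaces $W_1,\dots,W_{|G|}$ of $L$ we have
\[ W_1\cdots W_{|G|}\subseteq\sum_{U\ne\emptyset}\Big(\prod_{i\in U}W_i\Big)^G\prod_{i\notin U}W_i. \]
\end{lemma}

Let $\phi$ be a linear form on a (multi)homogeneous component of a polynomial ring. Its \emph{derivative} by a (multi)homogeneous element $w$ is the form $\phi_w:v\mapsto\phi(wv)$. We say that $w$ \emph{kills} $\phi$ if $\phi_w=0$; then so do the multiples of $w$.

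To remove cosets from a transfer we use functions on $G$ of the form
\begin{equation}\label{eq:F}
F(g)=\prod_{t=1}^e\big(x_t^{g_t}y_t^{g}-x_t^{g}y_t^{g_t}\big),\qquad x_t,y_t\in L_1,\quad g_t\in G.
\end{equation}
Expanding gives $F(g)=\sum_jv_ju_j^g$, where $u_j,v_j\in L_e$ do not depend on $g$. The factors are equations of the graphs of the $g_t$ on projective space; compare Derksen's description of $\Hi$ by graphs \cite{derksen}.

\subsection{Zero-sum sequences}

Let $C$ be a cyclic normal subgroup of $G$, of order $n$ and index $K$. We choose $C$-eigenvectors as the variables of $L$. Their characters are called \emph{weights}, and the character group $\hat C$ is written additively. A monomial is $C$-invariant exactly when its sequence of weights has sum zero. As in \cite{CzD1}, the $i$th \emph{row} $R_i$ of a monomial $w$ is the set of weights occurring at least $i$ times in $w$. The \emph{height} $\hgt(w)$ is the largest multiplicity of a weight.

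\begin{lemma}\label{lem:height}
The weight sequence of a monomial $w\notin\Hi$ does not contain $K$ disjoint non-empty zero-sum subsequences. Moreover, $\deg w<Kn$ and $\deg w\le4K\sqrt{n\hgt(w)}$.
\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{lem:benson}(i), and it implies the second. A zero-sum free set of size $r$ has at least $r^2/9$ non-empty subset sums \cite{olson}. The number of such sums is superadditive under partitions of a zero-sum free sequence \cite[Theorem 5.3.1]{GH}. A zero-sum free sequence of length $l$ and height at most $t$ splits into $t$ sets, so $l^2/(9t)<n$. Thus any $\lceil3\sqrt{n\hgt(w)}\,\rceil$ variables of $w$ contain a zero-sum subsequence, which gives the third claim.
\end{proof}

\section{Large cyclic normal subgroups}\label{sec:conc}

Keep the notation $C,n,K$, with $K\ge2$. Put $Q:=64K^3$. Let $C^\circ$ be the intersection of the subgroups of index at most $Q$ in $C$, and let $\hgt^\circ$ be the height with respect to $C^\circ$.

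\begin{proposition}\label{prop:conc}
There is an absolute constant $A$ such that the following hold whenever $0<\rho\le1/4$ and $n\ge(K/\rho)^A$.
\begin{itemize}
\item[(i)] If $D\ge m+\rho n$, then $L_D\subseteq\Hi$.
\item[(ii)] If $D\ge m$, then every monomial of degree $D$ with $\hgt^\circ\le D-\rho n$ lies in $\Hi$.
\end{itemize}
\end{proposition}

The proof occupies this section. Call a quantity \emph{moderate} if its absolute value is at most $(K/\rho)^{O(1)}$, and \emph{large} if it is at least $n/(K/\rho)^{O(1)}$. The implied constants are absolute and do not depend on $A$. We take $A$ so big that every large quantity below exceeds every moderate one. Set $\varepsilon:=\rho/(20KQ)$.

Let $h_0:=D$ in case (i) and $h_0:=D-\rho n$ in case (ii), so that $h_0\ge\frac34D$. Suppose that the assertion fails. Then $n\le m\le D<Kn$, and some linear form $f$ on $L_D$ vanishes on $\Hi_D$ but not on all monomials with $\hgt^\circ\le h_0$. Let $\bar f$ agree with $f$ on these monomials and vanish on the others.

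\subsection{Restricting the weights}

The first step follows the adaptation of G\"obel's algorithm in \cite[Section 2.1]{CzD1}. Among the monomials on which $\bar f$ is non-zero, choose $w_0$ with $(|R_1|,|R_2|,\dots)$ lexicographically maximal. Note that $w_0\notin\Hi$.

Put $t_0:=\lceil(\varepsilon/8K)^2n\rceil$. As $|R_{t_0}|\le D/t_0$ is moderate, there are $t\in[t_0,2t_0]$ and a large $\ell$ with $R_t=R_{t+\ell}=:E$. Write $w_0=wz_0$, where $w$ has the rows $R_1,\dots,R_t$. Then $|E|$ is moderate, all weights of $z_0$ lie in $E$, and each element of $E$ occurs at least $\ell$ times in $z_0$. By Lemma~\ref{lem:height} we have $\deg w\le\varepsilon n$. Hence $\deg z_0\ge n/2$, and by the same lemma some $\chi\in E$ occurs at least $KJ$ times in $z_0$, where $J:=n/Q$.

Set $\phi:=\bar f_w$. If $x$ is a variable with weight outside $E$, then every monomial divisible by $wx$ is lexicographically greater than $w_0$ in the above sense. Therefore
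\begin{equation}\label{eq:support}
\text{every variable with weight outside $E$ kills $\phi$.}
\end{equation}

\subsection{Lifting the weights to integers}

\begin{lemma}\label{lem:gamma}
There are $\gamma\in C$, a root of unity $\omega$ of order $n'>J$, and moderate positive integers $a_\psi$ such that $\psi(\gamma)=\omega^{a_\psi}$ for all $\psi\in E$, and $a_\chi<Q$.
\end{lemma}

\begin{proof}
Call a non-empty sequence over $E$ \emph{short} if it contains $\chi$ at most $J$ times and every other weight at most $Q$ times. No short sequence has sum zero, since $z_0$ contains $K$ disjoint copies of it.

Let $\psi\in E\setminus\{\chi\}$. Two of the expressions $s\psi+b\chi$ with $0\le s\le Q$ and $0\le b\le J$ have the same value. So $s_\psi\psi=b_\psi\chi$ with $0\le s_\psi\le Q$ and $|b_\psi|\le J$, not both zero. As there is no short zero-sum sequence, both are positive. Now $s_\psi\lfloor n/b_\psi\rfloor$ copies of $\psi$ and $(n\bmod b_\psi)$ copies of $\chi$ have sum $n\chi=0$. Lemma~\ref{lem:height} forces $Ks_\psi n/b_\psi>\ell$, so $b_\psi$ is moderate.

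Put $\alpha_\psi:=b_\psi/s_\psi$ and $\alpha_\chi:=1$, and let $\alpha(c):=\sum c_\psi\alpha_\psi$ for $c\in\mathbb Z^E$. Let $\Lambda:=\{c\in\mathbb Z^E:\sum c_\psi\psi=0\}$. We claim that no $c\in\Lambda$ has $0<\alpha(c)\le J$. Otherwise, passing to a multiple, we may assume $J/2<\alpha(c)\le J$. Using the relations $s_\psi\psi=b_\psi\chi$ we arrange $0\le c_\psi<s_\psi$ for all $\psi\ne\chi$, without changing $\alpha(c)$. Then $0<J/2-\sum b_\psi\le c_\chi\le J$, so $c$ is a short zero-sum sequence, a contradiction.

Thus $\alpha(\mathbb Z^E)=\frac1N\mathbb Z$ and $\alpha(\Lambda)=\frac{n'}N\mathbb Z$ for positive integers $N,n'$ with $n'>NJ$. Put $a_\psi:=N\alpha_\psi$. Then $\psi\mapsto a_\psi$ defines a surjection $\langle E\rangle\to\mathbb Z/n'\mathbb Z$. Hence $n'\mid n$ and $a_\chi=N<Q$. For $\omega$ of order $n'$, the character $\psi\mapsto\omega^{a_\psi}$ of $\langle E\rangle\le\hat C$ is the evaluation at some $\gamma\in C$.
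\end{proof}

Since $n'>J$, we have $C^\circ\le\langle\gamma\rangle$, and $K':=[G:\langle\gamma\rangle]$ is moderate. Let $I:=\{a_\psi:\psi\in E\}$. For $a\in I$ let $W_a$ be the $\omega^a$-eigenspace of $\gamma$ in $L_1$, and let $G_1$ be the subgroup stabilizing every $W_a$. We claim that
\begin{equation}\label{eq:outside}
\text{for each $g\in G\setminus G_1$ there is an $a\in I$ such that $W_a^g$ kills $\phi$.}
\end{equation}
By \eqref{eq:support} it suffices to show that an element $g$ permuting the $W_a$ lies in $G_1$. Such a permutation $a\mapsto a'$ of $I$ satisfies $a'\equiv ra\pmod{n'}$ for some $r$. Hence $a'b\equiv ab'\pmod{n'}$ for $a,b\in I$. Both sides are moderate, so they are equal. Thus the permutation is a dilation of a finite set of positive integers, and so it is the identity.

\subsection{Cutting down to a subgroup that acts by scalars}

We have $z_0\in\prod_{a\in I}W_a^{d_a}$ with every $d_a$ large. In this subsection $\phi$ is restricted to this $G_1$-stable space.

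Let $\phi'$ be a non-zero derivative of $\phi$ by an element of moderate degree. Let $M(\phi')$ be the set of $g\in G_1$ for which there are scalars $\theta_a(g)$ such that $x^g-\theta_a(g)x$ kills $\phi'$ for all $a\in I$ and $x\in W_a$. This is a subgroup containing $\gamma$, the $\theta_a$ are characters of it, and $\theta_a(\gamma)=\omega^a$. The subgroup can only grow under further derivatives.

\begin{lemma}\label{lem:cut}
There is a $w'$ of moderate degree with $\phi_{w'}\neq0$ and the following property. Put $M:=M(\phi_{w'})$. There is a function $F$ as in \eqref{eq:F} such that the $g_tM$ are the cosets of $M$ in $G_1$ other than $M$, each pair $x_t,y_t$ lies in a common $W_a$, and $w'F(1)$ does not kill $\phi$.
\end{lemma}

\begin{proof}
Start with $w'=1$ and choose the pairs one at a time, keeping the derivative by the partial product non-zero. Suppose that this fails at $g=g_t$. Then the current derivative is killed by $x^gy-xy^g$ for all $a\in I$ and $x,y\in W_a$. Differentiate it by one $g$-eigenvector $y_a$ from each $W_a$, chosen so that the result $\phi''$ is non-zero. If $y_a^g=\lambda_ay_a$, then $x^g-\lambda_ax$ kills $\phi''$ for all $x\in W_a$. Hence $M(\phi'')$ contains $M$ and $g$, and we start again from $\phi''$. There are at most $K'$ restarts, each adding at most $2K'+|I|$ to $\deg w'$.
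\end{proof}

Let $e_a$ be the number of pairs taken from $W_a$. For $\mu\in M$, modulo elements killing $\phi_{w'}$, we have
\begin{equation}\label{eq:cut}
F(g_t\mu)\equiv0,\qquad F(\mu)\equiv\prod_a\theta_a(\mu)^{e_a}\,F(1).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:conc}}

Let $a_0:=\min I<Q$, $\theta:=\theta_{a_0}$ and $T:=\sum_ad_aa/a_0$. In case (i) we have $T\ge D-\varepsilon n$. In case (ii) we have $d_{a_0}\le h_0$, because $C^\circ\le\langle\gamma\rangle$. Since $a/a_0\ge1+1/Q$ for $a\ne a_0$, this gives $T\ge D-\varepsilon n+(\rho-\varepsilon)n/Q$. In both cases
\[ T\ge m+\rho n/(2Q). \]
The order of $\theta$ is at least $n'/a_0$. It is at most $m$, since it divides the order of an element of $M$. So $\lambda:=\ord(\theta)/T$ has moderate inverse, and $1-\lambda\ge\rho/(4KQ)=5\varepsilon$.

For $a\neq a_0$ let $i_a$ be a multiple of $a_0K'$ nearest to $\lambda d_a$, and put $i_{a_0}:=\ord(\theta)-\sum_{a\ne a_0}i_aa/a_0$. Then $i_a-\lambda d_a$ is moderate for all $a\in I$. The character $\theta_a^{a_0}\theta^{-a}$ is trivial on $\gamma$, so its order divides $K'$. Consequently
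\[ \prod_a\theta_a^{i_a}=\theta^{\ord(\theta)}=1. \]

Take a monomial $z$ with $w'F(1)z\in\prod_aW_a^{d_a}$ and $\phi(w'F(1)z)\ne0$. As $\lambda d_a$ and $(1-\lambda)d_a$ are large, we can write $z=uv$ with $u\in\prod_aW_a^{i_a-e_a}$. Put
\[ P(g):=w'F(g)u^gv=\sum_jv_ju_j^g,\qquad u_j\in\prod_aW_a^{i_a},\quad v_j\in\prod_aW_a^{d_a-i_a}. \]
By \eqref{eq:outside} and \eqref{eq:cut},
\begin{equation}\label{eq:nonzero}
\sum_{g\in G}\bar f(wP(g))=|M|\,\phi(w'F(1)z)\ne0 .
\end{equation}

We claim that $\hgt^\circ(u_j)+\hgt^\circ(wv_j)\le h_0$; these heights make sense because $C^\circ$ acts by scalars on each $W_a$. Up to moderate errors, the multiplicities of the $C^\circ$-weights in $u_j$ and $v_j$ are $\lambda$ and $1-\lambda$ times those in $z_0$, while $w$ contributes at most $\varepsilon n$. If $\hgt^\circ(z_0)<\frac23D$, the sum of the two heights is therefore at most $\frac34D\le h_0$. Otherwise the most frequent weight of $z_0$ leads every other by at least $D/3$. As $(1-\lambda)D/3\ge\frac53\varepsilon n$, it is the most frequent weight in both $u_j$ and $wv_j$. Then the sum equals $\hgt^\circ(w_0)\le h_0$.

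It follows that all monomials of $wP(g)$ have $\hgt^\circ\le h_0$, for every $g\in G$. So the left hand side of \eqref{eq:nonzero} equals $f\big(\sum_jwv_j\tau^G(u_j)\big)=0$, a contradiction. \qed

\section{A linear error term}\label{sec:linear}

\subsection{Semi-invariants of small degree}

Given a character $\theta$ of a group $M$, we say that $y$ has \emph{exponent} $j$ if $y^\mu=\theta(\mu)^jy$ for all $\mu\in M$. In any $M$-module such elements span the invariants of $\ker\theta$.

\begin{lemma}\label{lem:block}
Let $M$ be a group of order invertible in $\F$ with no element of order greater than $m$. Let $\theta$ be a character of $M$ of order $m$, with kernel $M_0$ of order $k_0$, and let $m$ be sufficiently large in terms of $k_0$. Let $W$ be an $M$-module and $\phi\ne0$ a linear form on $\Sym^R(W)$, where $R\ge6k_0$. Then some homogeneous $y$ of exponent $j$, with $1\le\deg y\le k_0$ and $\deg y\le j\le m$, does not kill $\phi$.
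\end{lemma}

\begin{proof}
Suppose not. Passing to a derivative, assume $R=6k_0$. By the Noether bound for $M_0$, an element $y$ of exponent $j$ and positive degree is a sum of products, each of exponent $j$, of semi-invariants of degree at most $k_0$. If $y$ does not kill $\phi$, then neither do the factors of one such product. Adding their exponents, we see that $j$ may be taken with $1\le j<\deg y$.

Pull $\phi$ back to $W^{\otimes R}$ and restrict it to a product $W_1\otimes\dots\otimes W_R$ of irreducible modules on which it is non-zero. We regard this as a multilinear component of a polynomial ring. Call $(U,j)$ a \emph{block} if $U$ is a set of indices, $1\le j<|U|$, and some element of $\bigotimes_{i\in U}W_i$ of exponent $j$ does not kill $\phi$. By Lemma~\ref{lem:benson}(ii), any $k_0$ indices contain the set $U$ of some block.

Take $c\in M$ with $\theta(c)$ of order $m$. Every element of $M_0c$ has order exactly $m$. The element $c^{k_0!}$ is central, and it has the same order $n'\ge m/k_0!$ as $\omega:=\theta(c^{k_0!})$. It acts on each $W_i$ by a power of $\omega$. Hence the linear system
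\[ \sum_{i\in U}\alpha_i=j\qquad\text{for all blocks }(U,j) \]
is solvable modulo $n'$. If it had no rational solution, an integral combination of its equations would read $0=d$ with $d\ne0$. Here $d$ can be bounded in terms of $k_0$, as there are only finitely many possible systems. This contradicts $n'\mid d$.

So fix a rational solution. Fewer than $k_0$ of the $\alpha_i$ are at most $0$, and fewer than $k_0$ are at least $1$. After differentiating in these factors, at least $4k_0$ factors remain, all with $\alpha_i\notin\mathbb Z$. Blocks of a derivative are blocks of the original form.

Let $N$ be the group of $g\in M_0$ such that $y^g-y$ kills $\phi$ for all $y$ in all remaining $W_i$, and put $q:=[M_0:N]$. If a non-zero derivative in at most $2q$ factors has a larger group $N$, pass to it. Then $q$ is at least halved, so the number of factors is still at least $4q$. Thus we may assume that no such derivative exists.

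Let $c'\in M$, and let $\lambda_i$ be elements of a commutative $\F$-algebra with $\prod_{i\in U}\lambda_i=\theta(c')^j$ for all blocks. Expanding the products and decomposing the transfers by exponents, we find for all $x_i,y_i\in W_i$ that
\begin{equation}\label{eq:compare}
\sum_{h\in M_0}\phi\Big(\prod_i(x_i+\lambda_iy_i^h)\Big)=\sum_{h\in M_0}\phi\Big(\prod_i(x_i+y_i^{hc'})\Big).
\end{equation}
Let $s$ be the least common denominator of the remaining $\alpha_i$.

\emph{Case 1: $s\neq0$ in $\F$.} Take $\xi\in\F$ of order $sm$ and $c'$ with $\theta(c')=\xi^s$. Put $\lambda_i:=\xi^{s\alpha_i}$, so that $\lambda_i^m\ne1$. The common value of \eqref{eq:compare} is multilinear in the pairs $(x_i,y_i)$. It is not identically zero, as we see by taking all $y_i=0$.

For $g\in M_0$ and $g'\in M_0c'$ the map $y\mapsto\lambda_iy^g-y^{g'}$ is invertible, because $g^{-1}g'$ has order $m$. So every pair is the sum of a pair $(-\lambda_iy^g,y)$ and a pair $(-\tilde y^{g'},\tilde y)$. A pair of the first kind annihilates the terms with $h\in gN$ on the left of \eqref{eq:compare}. A pair of the second kind annihilates the terms with $hc'\in g'N$ on the right.

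Start from a non-zero value. For one index $i$ after another, choose cosets $gN$ and $g'N$ not yet annihilated, and replace $(x_i,y_i)$ by one of its two summands so that the value stays non-zero. After at most $2q-1$ steps all terms on one side vanish, a contradiction.

\emph{Case 2: $s=0$ in $\F$.} Let $\delta_i$ be the image of $s\alpha_i$ in $\F$. By minimality of $s$, some $\delta_{i_0}$ is non-zero. Take $c'=1$ and $\lambda_i:=1+\delta_i\epsilon$ in $\F[\epsilon]/(\epsilon^2)$. For each coset $gN\ne N$ in $M_0$ choose two new indices $i\ne i_0$ and elements $y_i\in W_i$, such that the product of all the $y_i-y_i^g$ does not kill $\phi$. This is possible: if we were stuck at $g$, then differentiating also in $W_{i_0}$ would enlarge $N$.

Put $x_i:=-y_i^g$ for these indices, $x_{i_0}:=-y_{i_0}$, and $y_i:=0$ for the other indices. Every term on the right of \eqref{eq:compare} vanishes. On the left, the terms with $h\notin N$ are divisible by $\epsilon^2$, and the rest add up to
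\[ |N|\,\delta_{i_0}\epsilon\;\phi\Big(y_{i_0}\prod(y_i-y_i^g)\prod_{\text{other }i}x_i\Big). \]
This is non-zero for suitable $y_{i_0}$ and $x_i$, again a contradiction.
\end{proof}

\subsection{Monomials with a dominant weight}

For the rest of this section fix $k=k(G)\ge2$; the case $k=1$ is trivial. \emph{Bounded} means bounded in terms of $k$, and $m$ is sufficiently large in terms of $k$. Put $D:=m+7k$, and suppose for a contradiction that $L_D\not\subseteq\Hi$.

The core $C_1$ of a cyclic subgroup of order $m$ has index at most $k!$. Let $C:=C_1^\circ$, of order $n$ and bounded index $K\ge k$, and put $\rho:=1/(20K)$. Weights and heights now refer to $C$. Take a monomial of degree $D$ outside $\Hi$ whose height $a$ is minimal. Proposition~\ref{prop:conc}(ii), applied to $C_1$ with the parameter $\rho n/|C_1|$, gives
\[ R:=D-a\le\rho n. \]
Let $\chi$ be the weight of multiplicity $a$ in this monomial, and $G_1$ its stabilizer in $G$. Lemma~\ref{lem:height} gives $\ord(\chi)>a/K\ge10\rho n$. Let $W$ be the span of the variables of weight $\chi$, and $Y$ the span of the other variables. Both are $G_1$-stable, and $W^aY^R\not\subseteq\Hi$.

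\begin{lemma}\label{lem:dom}
Let $u\in W^dY^{R-r}$ and $v\in W^{a-d}Y^r$. If $d>R$, and either $G_1=G$ or $a-d>r$, then $v\tau^{G_1}(u)\in\Hi$.
\end{lemma}

\begin{proof}
Let $g\notin G_1$. In a monomial of $vu^g$ the weight $\chi$ occurs at most $a-d+R$ times, $\chi^g$ at most $d+r$ times, and any other weight at most $R$ times. So the height is less than $a$, whence $vu^g\in\Hi$. Subtract these terms from $v\tau^G(u)$.
\end{proof}

Let $\mathcal J$ be the homogeneous ideal of $\Sym(W)$ that contains all forms of degree greater than $a$, and contains $w\in W^d$, $d\le a$, exactly when $wW^{a-d}Y^R\subseteq\Hi$. It is a proper $G_1$-stable ideal. The next lemma plays the role of Lemma~\ref{lem:cut}. Its advantage is that the auxiliary factor $z$ is semi-invariant, so it can be placed inside the transfer, where its degree costs nothing.

\begin{lemma}\label{lem:local}
There are a subgroup $M$ with $C\le M\le G_1$ and a character $\theta$ of $M$ extending $\chi$ with the following property. Let $k_0:=|\ker\theta|$ and $k_1:=k_0[G_1:M]$. Let $\fa$ be the ideal generated by the $x^\mu-\theta(\mu)x$ with $x\in W$, $\mu\in M$. Then there exist
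\begin{itemize}
\item a form $z\in\Sym(W)$ of bounded degree that has an exponent,
\item a form $v_0\in\Sym(W)$ of degree less than $k_0$,
\item a function $F$ as in \eqref{eq:F}, with $x_t,y_t\in W$ and $e=k_1-k_0$, in which the $g_t$ repeat $k_0$ times a representative of each coset $Mg\ne M$ in $G_1$,
\end{itemize}
such that $z\fa^{k_0}\subseteq\mathcal J$, $zv_0\fa\subseteq\mathcal J$ and $zv_0F(1)\notin\mathcal J$.
\end{lemma}

\begin{proof}
Let $X$ be the set of operators $\lambda^{-1}g$ on $W$, where $g\in G_1$ and $\lambda$ is an eigenvalue of $g$ on $W$. Since $C$ acts by scalars, $|X|\le K^2$. For $\xi\in X$ let $\fa_\xi$ be the ideal generated by the image of $\xi-1$. For $P\subseteq X$ put $\fc_P:=\prod_{\xi\in X\setminus P}\fa_\xi$.

Define $N_0:=1$ and $N_s:=(1+2K^2s)N_{s-1}$. Choose $P$ of minimal size $s$ such that $\fc_P^{N_s}\not\subseteq\mathcal J$. The set $X$ qualifies and the empty set does not. Put $N:=N_{s-1}$, $\fc:=\fc_P$ and $\fa:=\sum_{\xi\in P}\fa_\xi$. Minimality gives $(\fc\fa_\xi)^N\subseteq\mathcal J$ for $\xi\in P$, so
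\[ \fc^N\fa^{sN}\subseteq\mathcal J,\qquad \fc^{N_s}\not\subseteq\mathcal J. \]
Hence $\fa$ contains no $\fa_\xi$ with $\xi\notin P$. By the definition of $\mathcal J$ it does not contain $W$ either.

Let $M$ consist of the $g\in G_1$ for which there is a scalar $\theta(g)$ with $x^g\equiv\theta(g)x\pmod\fa$ for all $x\in W$. This is a subgroup containing $C$, and $\theta$ is a character extending $\chi$. By the previous paragraph $P=\{\theta(g)^{-1}g:g\in M\}$. So $\fa$ is the ideal in the statement, and $\fa$ and $\fc$ are $M$-stable. Also $k_1=|G_1|/\ord(\theta)\le2K^2$.

For $N\le i\le N_s$ let $\nu(i)$ be the largest $\nu$ with $\fc^i\fa^\nu\not\subseteq\mathcal J$. This function is non-increasing, with $0\le\nu(i)<sN$. So $\nu(i)=\nu(i+k_1)=:\nu$ for some $i$; that is,
\[ \fc^i\fa^{\nu+1}\subseteq\mathcal J,\qquad \fc^{i+k_0}\fa^\nu\fc^e\not\subseteq\mathcal J. \]
Apply Lemma~\ref{lem:benson}(ii) for $\ker\theta$ repeatedly to the generators of $\fc^{i+k_0}$ and of $\fa^\nu$, until fewer than $k_0$ factors of each are left over. We obtain $r<k_0$, a form $v_0\in\fa^r$ of degree $r$, and a $\ker\theta$-invariant form $z\in\fc^i\fa^{\nu-r}$ of bounded degree, with $zv_0\fc^e\not\subseteq\mathcal J$. Decomposing $z$, we may assume that it has an exponent. The two asserted inclusions follow from $\fc^i\fa^{\nu+1}\subseteq\mathcal J$.

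Finally let $g\in G_1\setminus M$. For every eigenvalue $\lambda$ of $g$, the ideal $\fa_{\lambda^{-1}g}$ is a factor of $\fc$, and it is generated by the eigenvectors with eigenvalue other than $\lambda$. So $\fc$ lies in the ideal generated by the products $xy$ of eigenvectors with distinct eigenvalues. Such a product is a scalar multiple of $x^gy-xy^g$. Thus $\fc^e$ lies in the ideal generated by the possible values of $F(1)$, and one of them has $zv_0F(1)\notin\mathcal J$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}

Write the exponent of $z$ as $\deg z+j_0$. Restricting to $C$ shows that $\ord(\chi)$ divides $j_0$. Modulo $\fa$, the space $W$ is spanned by elements of exponent $1$. So there are such elements $t_1,\dots,t_l$ for which
\[ w:=zv_0F(1)\,t_1\cdots t_l \]
has degree $a$ and is not in $\mathcal J$. Note that $l\ge n/2$. Choose a linear form $f$ on $L_D$, vanishing on $\Hi_D$, such that $\phi:=f_w$ is non-zero on $Y^R$.

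\begin{lemma}\label{lem:vanish}
Let $y\in Y^{R-r}$ have exponent $j$ and let $y'\in Y^r$. Suppose that some $d\equiv-j-j_0\pmod{\ord(\theta)}$ satisfies $\rho n<d\le a-k_1$, and that $G_1=G$ or $a-d>r$. Then $\phi(yy')=0$.
\end{lemma}

\begin{proof}
The number $l':=d-\deg z-e$ lies between $0$ and $l$. By Lemma~\ref{lem:dom},
\[ \sum_{g\in G_1}v_0\,y'\,t_{l'+1}\cdots t_l\;F(g)\,(zy\,t_1\cdots t_{l'})^g\in\Hi. \]
If $g\in Mg_t$, then $k_0$ factors of $F(g)$ lie in $\fa^{g_t}$. So $z^gF(g)\in(z\fa^{k_0})^{g_t}\subseteq\mathcal J$, and the term lies in $\Hi$. If $g\in M$, then $F(g)\equiv\theta(g)^eF(1)\pmod\fa$. So modulo $\Hi$ the term is $\theta(g)^{d+j+j_0}wyy'=wyy'$. Hence $|M|\,wyy'\in\Hi$.
\end{proof}

The inequalities in Lemma~\ref{lem:vanish} hold for every $r$ as soon as
\begin{equation}\label{eq:range}
\rho n<d\le m-3\rho n.
\end{equation}
Taking $y=1$, we see that no $d\equiv-j_0\pmod{\ord(\theta)}$ satisfies \eqref{eq:range}. Now $\ord(\theta)$ divides $|G|=km$ and is at most $m$. If it were less than $m$, it would be at most $m-m/(k+1)\le m-10\rho n$, and \eqref{eq:range} would meet every residue class. Thus $\ord(\theta)=m$. Since $\ord(\chi)>10\rho n$ divides both $j_0$ and $m$, it follows in the same way that $j_0\equiv0\pmod m$. In particular
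\[ k_0[G:M]=k,\qquad k_1[G:G_1]=k. \]

Apply Lemma~\ref{lem:block} repeatedly to $\phi$ and its derivatives. We get $\phi(y_1\cdots y_s\,y_*)\ne0$, where $\deg y_*<6k_0$, and each $y_i$ has degree at most $k_0$ and an exponent $j_i$ with $1\le\deg y_i\le j_i\le m$.

Call $y_i$ \emph{bad} if $j_i>m-5\rho n$, and \emph{good} otherwise. A bad $y_i$ becomes $M$-invariant after multiplication by $m-j_i$ of the factors $t_1,\dots,t_l$. We have $5\rho n[G:M]\le l$ and $wy_1\cdots y_sy_*\notin\Hi$. So by Lemma~\ref{lem:benson}(i) fewer than $[G:M]$ of the $y_i$ are bad.

Suppose that the exponents of the good $y_i$ add up to more than $3\rho n$. A minimal subproduct $y$ with this property has exponent $j$ with $3\rho n<j\le\max\{6\rho n,m-5\rho n\}$. Then $d:=m-j$ satisfies \eqref{eq:range}, contradicting Lemma~\ref{lem:vanish}.

Otherwise let $y$ be the product of all good $y_i$, let $j$ be the sum of their exponents, and put $r:=R-\deg y$. Then
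\[ r<k_0([G:M]-1)+6k_0=k+5k_0,\qquad R-r\le j\le3\rho n. \]
For $d:=m-j$ we get $d>\rho n$ and $a-d=7k-R+j\ge7k-r>k\ge k_1$. If $G_1\ne G$, then $k_0\le k/2$, so $r<\frac72k<a-d$. Lemma~\ref{lem:vanish} again gives a contradiction. Hence $L_D\subseteq\Hi$ for every $V$, and $\beta(G)\le m+7k$. \qed

\section{Three particular families}\label{sec:particular}

\subsection{The semidirect product $Z_p\rtimes Z_q$}

\begin{theorem}\label{thm:pawale}
There is an absolute constant $c$ with the following property. If $p$ is a prime, $q\ge2$ is a divisor of $p-1$ with $p\ge q^c$, and $Z_q$ acts faithfully on $Z_p$, then $\beta(Z_p\rtimes Z_q)=p+q-1$.
\end{theorem}

\begin{proof}
The lower bound is a case of $\beta(G)\ge\beta(N)+\beta(G/N)-1$, see \cite[Theorem 1.2]{CzD4}. For the upper bound take $C=Z_p$, so that $m=p$ and $C^\circ=C$. Suppose that some monomial of degree $D:=p+q-1$ lies outside $\Hi$, and choose one, $w$, of minimal height $a$. By Proposition~\ref{prop:conc}(ii), $R:=D-a\le p/10$.

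By Lemma~\ref{lem:height} at most $q-2$ variables of $w$ have weight $0$. Identify $\hat C$ with $\mathbb Z/p\mathbb Z$ so that the dominant weight is $1$, and identify $Z_q$ with a group of units. If $w=uv$ with $u\ne1$ invariant under $C$, then $\sum_{g\in Z_q}u^gv\in\Hi$. So we reach a contradiction once $\hgt(u^gv)<a$ for all $g\ne1$. There are three cases.

(i) Some variable $y$ of $w$ has weight $-1$. Take $u=xy$ with $x$ of weight $1$. Then $\hgt(u^gv)<a$ for $g\ne\pm1$, which settles the case of odd $q$. For even $q$ let $b$ be the involution in $Z_q$. We get $xyv\equiv-x^by^bv\pmod\Hi$ for all $x,y,v$ with these weights. Writing $w=xx'yv'$ with $x'$ of weight $1$, we conclude as in \cite[Proposition 3.2]{CzD1}:
\[ w\equiv-x^bx'y^bv'\equiv x\,x'^by^bv'\equiv-w\pmod\Hi. \]

(ii) Some variable $y$ has weight $t$ with $\max\{1,2R\}<t\le p-2$. Let $u$ be $y$ times $p-t$ variables of weight $1$. For $g\ne1$, the weight $1$ occurs at most $a-1$ times in $u^gv$, and any other weight at most $p-t+R<a$ times.

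(iii) All weights other than $0,1$ lie in $[2,2R]$. If their sum is at most $2R$, let $y$ be the product of all these variables. Otherwise let $y$ be a subproduct whose weights have sum in $(2R,4R]$. Denote the sum by $j$, and let $u$ be $y$ times $p-j$ variables of weight $1$. In the first situation $j\ge R-q+2$, so $p-j<a$, and $v$ has only the weights $0,1$. In the second, $p-j+R<a$. So in both, for $g\neq1$, the weight $g$ occurs fewer than $a$ times in $u^gv$. The weight $1$ occurs at most $a-(p-j)+R<a$ times, and any other weight at most $R$ times.
\end{proof}

\subsection{Groups exceeding the abelian bound}

\begin{proposition}\label{prop:example}
Let $k$ be even and let $m$ be a multiple of $2k$ invertible in $\F$. There is a group $G$ with $m(G)=m$, $k(G)=k$ and $\beta(G)\ge m+\frac32k-1$.
\end{proposition}

\begin{proof}
Take roots of unity $\omega,\zeta$ of orders $m,k$. Let $G$ be generated by the substitutions $(x,y)\mapsto(\omega x,\omega^{-1}y)$ and $(x,y)\mapsto(y,\zeta x)$. For $k=2$ this is the dicyclic group treated in \cite{CzD2}. The diagonal subgroup has index $2$, order $mk/2$ and exponent $m$, and the other elements have order dividing $2k$. So $m(G)=m$ and $k(G)=k$.

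The invariants of the diagonal subgroup are generated by $x^m$, $y^m$ and $(xy)^{k/2}$. Hence
\[ \Hi=\big(x^m+y^m,\ (xy)^k,\ (xy)^{k/2}x^m\big). \]
Consider the linear form with value $1$ on $x^{m+k/2-1}y^{k-1}$, value $-1$ on $x^{k/2-1}y^{m+k-1}$, and value $0$ on all other monomials. It vanishes on $\Hi$, so $L/\Hi$ is non-zero in degree $m+\frac32k-2$. By \cite[Lemma 3.1]{CzD3}, $\beta(G)$ is greater than the top degree of $L/\Hi$.
\end{proof}

\subsection{The symmetric groups}

The next lemma adapts the covering argument of van Emde Boas and Kruyswijk for the Davenport constant (see \cite{AGP}).

\begin{lemma}\label{lem:cover}
If $G\neq1$ and every irreducible $G$-module has a non-zero vector with an orbit of size at most $N$, then $\beta(G)\le\lceil N\log|G|\rceil$.
\end{lemma}

\begin{proof}
Such an orbit spans its module, so we may choose variables whose stabilizers have index at most $N$. Let $x_1\cdots x_D$ be a monomial with $D\ge N\log|G|$. Choose $g_1,\dots,g_D\in G$ independently and uniformly at random. The expected number of $g\in G$ with $x_i^{g_ig}\ne x_i$ for all $i$ is at most $|G|(1-1/N)^D<1$. So \eqref{eq:benson} applies for some choice of the $g_i$, and $x_1\cdots x_D\in\Hi$.
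\end{proof}

\begin{proposition}\label{prop:sym}
We have $\beta(S_d)\le\lceil2(2\sqrt d)^d\log d!\rceil=(d!)^{1/2+o(1)}$ for $d\ge2$.
\end{proposition}

\begin{proof}
A Young diagram with $d$ cells has $r\le\sqrt d$ cells on its diagonal. It can be built by adding, for $i=1,\dots,r$, first the rest of the $i$th row and then the rest of the $i$th column. By Pieri's rules and Frobenius reciprocity, the corresponding irreducible module has a non-zero vector on which a Young subgroup with at most $2r$ factors acts by signs. The orbit of this vector has at most $2(2r)^d$ elements. Apply Lemma~\ref{lem:cover}.
\end{proof}

\section{The classification for an arbitrary ratio}\label{sec:class}

\subsection{A characteristic cyclic subgroup of polynomial index}

\begin{theorem}\label{thm:structure}
There is an absolute constant $\epsilon>0$ such that every finite group $G$ of order invertible in $\F$ has a characteristic cyclic subgroup $C$ with $\beta(G)\le|G|\,[G:C]^{-\epsilon}$.
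\end{theorem}

\begin{proof}
By \cite[Section 5]{HMP}, the assertion holds for $G$ and a given $0<\epsilon\le0.1$ provided that
\begin{equation}\label{eq:almost}
\beta(H)\le2^{-\epsilon}|H|^{1-\epsilon}
\end{equation}
for every almost simple group $H$ whose socle is a composition factor of $G$. In \cite[Section 6]{HMP} this is verified with $\epsilon=0.01$ when the socle is not alternating. If the socle is $A_d$ with $d$ large, then $H\le S_d$, so $\beta(H)\le\beta(S_d)$ by \cite{schmid}. Proposition~\ref{prop:sym} then gives \eqref{eq:almost} with $\epsilon=0.01$. The finitely many remaining groups satisfy $\beta(H)\le\frac34|H|$, so \eqref{eq:almost} holds for them after decreasing $\epsilon$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $G$ is not cyclic. Take $C$ from Theorem~\ref{thm:structure}, of order $n$ and index $K$. Put $\eta:=1/(2A+1)$ and $\rho:=|G|^{-\eta}$. By enlarging $c$ we may assume that $\rho\le1/4$.

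If $K\ge|G|^\eta$, then $\beta(G)\le|G|^{1-\epsilon\eta}$. Otherwise $n\ge|G|^{1-\eta}=|G|^{2A\eta}\ge(K/\rho)^A$, and Proposition~\ref{prop:conc}(i) gives $\beta(G)\le m+|G|^{1-\eta}+1$. This proves the inequality with $\delta:=\epsilon\eta$. Equivalently,
\begin{equation}\label{eq:ratio}
0\le\frac{\beta(G)}{|G|}-\frac1{k(G)}\le c\,|G|^{-\delta}.
\end{equation}
If $k(G)\le\kappa$, then $\beta(G)\ge|G|/\kappa$. If $k(G)>\kappa$ and still $\beta(G)\ge|G|/\kappa$, then $c|G|^{-\delta}\ge1/\kappa-1/(\lfloor\kappa\rfloor+1)>0$. This bounds $|G|$ in terms of $\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
Along a convergent sequence of distinct ratios the group orders tend to infinity. By \eqref{eq:ratio}, either the limit is $0$, or $k(G)$ is eventually a constant $k$ and the limit is $1/k$. Here $k\ge2$, because cyclic groups all have ratio $1$.

Conversely, $\beta(Z_{kt}\times Z_k)=kt+k-1$ (see \cite[Section 1.4]{CzD1}). So each such $1/k$ is a limit point, and hence so is $0$. Finally, a non-cyclic group whose order has smallest prime divisor $q$ has $k(G)\ge q$, with equality for the groups $Z_{q^t}\times Z_q$. Now \eqref{eq:ratio} gives the last statement.
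\end{proof}

\end{document}
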